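# A short proof of Young's theorem on a finite union of intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov, Belov and Kuznetsov proved that a complete and minimal exponential system of full density on a union of two or three intervals has a complete biorthogonal system. We give a short proof that works for any finite number of intervals. It uses no Riesz bases and no formula for the biorthogonal system. We also show that the density hypothesis is necessary for the conclusion.

## 1. Introduction

Let $E\subset\mathbb R$ be a finite union of bounded intervals, with $|E|>0$. Let $\Lambda\subset\mathbb C$ and $e_\lambda(t)=e^{i\lambda t}$. Throughout, $\{e_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal in $L^2(E)$, and $\{g_\lambda\}_{\lambda\in\Lambda}$ is its biorthogonal system, so that $(e_\mu,g_\lambda)=\delta_{\mu\lambda}$. Put
$$
n_\Lambda(r)=\#\{\lambda\in\Lambda:|\lambda|<r\},\qquad
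\mathcal D_+(\Lambda)=\limsup_{r\to\infty}\frac{n_\Lambda(r)}{2r}.
$$

### Known results

If $E$ is one interval, then $\{g_\lambda\}$ is complete. This is due to Young [8] and, independently, to Gubreev and Kovalenko [3]. Baranov, Belov and Borichev [1] gave another short proof.

The best result I know for disconnected $E$ is that of Baranov, Belov and Kuznetsov [2, Theorem 1.1]: *if $E$ is a union of two or three intervals and $\mathcal D_+(\Lambda)=|E|/2\pi$, then $\{g_\lambda\}$ is complete.*

I know of no proof other than theirs. It first derives cofactor formulas for the Fourier transforms of the $g_\lambda$. It then expands a vector orthogonal to them in a specially constructed Riesz basis with integer frequencies and a sine-type generating function. That construction uses Avdonin's theorem, an idea of Seip and, for three intervals, a lemma of Kozma and Nitzan [5]. The proof ends with Cartwright's sampling theorem and separate comparisons of spectra for two and for three intervals. The case of four or more intervals is left open in [2].

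### What is new

**Theorem 1.** *Let $E$ be any finite union of bounded intervals, and let $\{e_\lambda\}_{\lambda\in\Lambda}$, $\Lambda\subset\mathbb C$, be complete and minimal in $L^2(E)$. If $\mathcal D_+(\Lambda)\ge |E|/2\pi$, then the biorthogonal system is complete in $L^2(E)$.*

This contains the theorem of [2]. The proof, in Section 2, uses none of the ingredients just listed and does not depend on the number or position of the intervals. Given $h$ orthogonal to all $g_\lambda$, we solve $-iu'-zu=h$ with $u$ also orthogonal to all $g_\lambda$. Completeness of the exponentials makes the solution entire in $z$. The density makes it of zero exponential type, and this forces $h=0$.

Section 3, which is not needed for Theorem 1, proves the converse.

**Proposition 2.** *If the biorthogonal system is complete, then $n_\Lambda(r)/2r\to|E|/2\pi$.*

It is conjectured in [2] that the density condition holds for every complete and minimal system. We do not settle this. The two results above show that the conjecture is equivalent to Young's theorem on $E$ with no density hypothesis.

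### Tools and credit

Besides the Fredholm alternative and basic complex analysis, we use one classical theorem. Write $n_F(r)$ for the number of zeros of an entire function $F$ in $|z|<r$, counted with multiplicity.

**Titchmarsh's theorem** ([7]; see also [6, Lecture 17]). *Let $\psi\in L^1(\mathbb R)$ be nonzero and compactly supported, and let $L$ be the length of the convex hull of its support. Then its Fourier transform $F(z)=\int\psi(t)e^{izt}\,dt$ satisfies $n_F(r)/r\to L/\pi$ as $r\to\infty$.*

Up to elementary factors, the determinant $\Delta$ below is the function $S$ of [2], where smaller minors are also compared with the density of $\Lambda$. The differentiation operator with abstract boundary conditions on one interval is the subject of [3]. Proving completeness by estimating an entire resolvent is Keldysh's method [4]. Step 4 uses the classical Borel transform [6, Lecture 9].

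## 2. Proof of Theorem 1

Up to a null set, $E$ is a union of disjoint intervals $I_j=[c_j-\sigma_j,\,c_j+\sigma_j]$, $1\le j\le N$, with $\sigma_j>0$. Put $\sigma=\sum_j\sigma_j=|E|/2$ and
$$
K=\{f\in L^2(E): (f,g_\lambda)=0\ \text{ for all }\lambda\in\Lambda\}.
$$
Fix $h\in K$. We must show that $h=0$.

Let $D=-i\,d/dt$ act on functions that are absolutely continuous on each $I_j$. For $z\in\mathbb C$ write $y=\operatorname{Im}z$. Given $f\in L^2(E)$, the general solution of $(D-z)u=f$ is
$$
u=V_zf+\sum_{j=1}^N x_j\varphi_{j,z},\qquad x_j\in\mathbb C, \tag{1}
$$
where
$$
\varphi_{j,z}(t)=e^{iz(t-c_j)}\mathbf 1_{I_j}(t),\qquad
(V_zf)(t)=i\int_{t_j}^t e^{iz(t-s)}f(s)\,ds\quad(t\in I_j).
$$
We take $t_j$ to be the left endpoint of $I_j$ if $y\ge0$, and the right endpoint if $y<0$. Then, everywhere on $E$,
$$
|V_zf|\le\|f\|_{L^1(E)},\qquad |\varphi_{j,z}|\le e^{\sigma_j|y|}. \tag{2}
$$

### Step 1. A determinant with many zeros

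Consider the matrix $M(z)$, with rows indexed by $\lambda\in\Lambda$ and with $N$ columns, whose entries are
$$
M_{\lambda j}(z)=(\varphi_{j,z},g_\lambda)=\int_{-\sigma_j}^{\sigma_j}e^{izs}\,\overline{g_\lambda(c_j+s)}\,ds .
$$
For $\mu\in\Lambda$ we have
$$
\sum_j M_{\lambda j}(\mu)\,e^{i\mu c_j}=(e_\mu,g_\lambda)=\delta_{\mu\lambda}.
$$
So row $\mu$ of $M(\mu)$ is not in the span of the other rows.

Let $m=\max_z\operatorname{rank}M(z)\ge1$. Fix an $m\times m$ minor $\Delta(z)\not\equiv0$, with row set $\Lambda_0$ and column set $J$. For $\mu\in\Lambda$, the rows of $M(\mu)$ other than row $\mu$ span a space of dimension at most $m-1$. Hence
$$
\Delta(\mu)=0\qquad\text{for all }\mu\in\Lambda\setminus\Lambda_0. \tag{3}
$$

Expanding the determinant shows that $\Delta$ is the Fourier transform of an integrable function, a signed sum of convolutions, supported in $[-\tau,\tau]$, where $\tau=\sum_{j\in J}\sigma_j\le\sigma$. By the density hypothesis, (3) and Titchmarsh's theorem,
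$$
\frac{2\sigma}{\pi}\le\limsup_{r\to\infty}\frac{n_\Lambda(r)}{r}\le\lim_{r\to\infty}\frac{n_\Delta(r)}{r}\le\frac{2\tau}{\pi}.
$$
Thus $\tau=\sigma$, and therefore
$$
m=N,\qquad \lim_{r\to\infty}\frac{n_\Delta(r)}{r}=\frac{2\sigma}{\pi}. \tag{4}
$$

### Step 2. An entire family of solutions in $K$

Fix $w\notin\Lambda_0$ with $\Delta(w)\ne0$. By (3), $w\notin\Lambda$. For $f\in L^2(E)$, let $Tf$ be the solution of $(D-w)u=f$ that satisfies
$$
(Tf,g_\lambda)=\frac{(f,g_\lambda)}{\lambda-w} \tag{5}
$$
for $\lambda\in\Lambda_0$. These are $N$ linear equations for the $x_j$ in (1), with determinant $\Delta(w)\neq0$. So $Tf$ exists and is unique, and the $x_j$ are bounded linear functionals of $f$. Since $V_w$ is an integral operator with bounded kernel, $T$ is compact on $L^2(E)$ and bounded from $L^2(E)$ to $C(E)$.

By uniqueness, $Te_\mu=e_\mu/(\mu-w)$ for every $\mu\in\Lambda$. Thus, when $f=e_\mu$, (5) holds for *all* $\lambda\in\Lambda$. As the $e_\mu$ are complete, (5) holds for all $f\in L^2(E)$ and all $\lambda\in\Lambda$. In particular, $TK\subset K$.

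For $z\in\mathbb C$ put
$$
A_z=(D-z)T=\mathrm{Id}-(z-w)T,\qquad\text{so that}\qquad A_ze_\mu=\frac{\mu-z}{\mu-w}\,e_\mu\quad(\mu\in\Lambda).
$$
By the Fredholm alternative, $\dim\ker A_z=\dim(\operatorname{ran}A_z)^\perp$. The range contains every $e_\mu$ with $\mu\in\Lambda\setminus\{z\}$. So this dimension is $0$ if $z\notin\Lambda$, and at most $1$ if $z\in\Lambda$. In the second case $\ker A_z=\mathbb Ce_z$, and $e_z\notin K$ because $(e_z,g_z)=1$.

Hence $A_z$ is injective on $K$ for every $z\in\mathbb C$. By the Fredholm alternative for $T|_K$, it is invertible on $K$, and its inverse is then an entire function of $z$. Set
$$
u_z=T\,(A_z|_K)^{-1}h .
$$
Then
$$
u_z\in K,\qquad (D-z)u_z=h, \tag{6}
$$
and $z\mapsto u_z(t)$ is entire for each $t\in E$.

### Step 3. The function $z\mapsto u_z(t)$ has zero exponential type

Below, $C$ denotes constants independent of $z$. Write $u_z=V_zh+\sum_jx_j\varphi_{j,z}$ as in (1). Since $u_z\in K$,
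$$
\sum_{j=1}^N M_{\lambda j}(z)\,x_j=-(V_zh,g_\lambda),\qquad\lambda\in\Lambda_0 .
$$
By (2), the right sides are bounded, and the entries in column $j$ are $O(e^{\sigma_j|y|})$. So $|\Delta(z)|\le Ce^{\sigma|y|}$, and Cramer's rule gives $|\Delta(z)x_j|\le Ce^{(\sigma-\sigma_j)|y|}$. Using (2) again, we get $|\Delta(z)u_z(t)|\le Ce^{\sigma|y|}$. The bounds for $\Delta(z)$ and $\Delta(z)u_z(t)$ together say that
$$
\log^+|u_z(t)|\le \sigma|y|-\log|\Delta(z)|+C. \tag{7}
$$

Average (7) over the circle $|z|=r$. The mean of $\sigma|y|$ is $2\sigma r/\pi$. By Jensen's formula and (4), the mean of $\log|\Delta|$ is
$$
\int_1^r\frac{n_\Delta(s)}{s}\,ds+O(1)=\frac{2\sigma r}{\pi}+o(r).
$$
So the mean of $\log^+|u_z(t)|$ is $o(r)$. This function of $z$ is nonnegative and subharmonic. By Poisson's inequality, its maximum on $|z|\le r$ is at most three times its mean on $|z|=2r$. Hence, for each $t\in E$ and $\varepsilon>0$,
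$$
u_z(t)=O(e^{\varepsilon|z|}). \tag{8}
$$

### Step 4. Conclusion

Let $[a,b]$ be any of the intervals $I_j$. For $z=i\zeta$, the equation in (6) reads $(e^{\zeta t}u_{i\zeta})'=ie^{\zeta t}h$. Integrating gives
$$
\int_a^b h(t)e^{\zeta t}\,dt=e^{b\zeta}P(\zeta)-e^{a\zeta}Q(\zeta), \tag{9}
$$
where $P(\zeta)=-iu_{i\zeta}(b)$ and $Q(\zeta)=-iu_{i\zeta}(a)$. Write $P(\zeta)=\sum p_n\zeta^n/n!$ and $Q(\zeta)=\sum q_n\zeta^n/n!$. By (8) and Cauchy's estimates on $|\zeta|=n/\varepsilon$, both $|p_n|^{1/n}$ and $|q_n|^{1/n}$ tend to $0$.

For real $s>b$, multiply (9) by $e^{-s\zeta}$ and integrate over $0<\zeta<\infty$. All sums and integrals converge absolutely, and we obtain
$$
H(s):=\int_a^b\frac{h(t)}{s-t}\,dt=\sum_{n\ge0}\frac{p_n}{(s-b)^{n+1}}-\sum_{n\ge0}\frac{q_n}{(s-a)^{n+1}} .
$$
The right side is holomorphic in $\mathbb C\setminus\{a,b\}$. By the identity theorem it equals $H$ on all of $\mathbb C\setminus[a,b]$, so $H$ has no jump across $(a,b)$. On the other hand, for almost every $x\in(a,b)$,
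$$
H(x-i\varepsilon)-H(x+i\varepsilon)=2i\int_a^b\frac{\varepsilon\,h(t)}{(x-t)^2+\varepsilon^2}\,dt\ \longrightarrow\ 2\pi i\,h(x)\qquad(\varepsilon\downarrow0).
$$
Thus $h=0$ almost everywhere on each $I_j$. This proves Theorem 1. $\blacksquare$

## 3. Necessity of the density condition

*Proof of Proposition 2.* Assume $K=\{0\}$. A linear relation among the columns of $M(z)$ would give a nonzero element $\sum_j x_j\varphi_{j,z}$ of $K$. So $M(z)$ has rank $N$ for every $z$. The proof of (3) did not use the density, and Step 2 needed only $m=N$. We may therefore use $\Delta$, $w$, $T$ and $A_z$ as above.

Since $(D-w)A_z\varphi_{j,z}=(D-z)\varphi_{j,z}=0$, we can write
$$
A_z\varphi_{j,z}=\sum_k B_{kj}(z)\varphi_{k,w},
$$
where the functions $B_{kj}(z)=(A_z\varphi_{j,z})(c_k)$ are entire. Pairing with $g_\lambda$ and using (5) gives
$$
\frac{\lambda-z}{\lambda-w}\,M_{\lambda j}(z)=\sum_kM_{\lambda k}(w)B_{kj}(z).
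$$
Hence the $N\times N$ minor $\Delta_\Gamma$ of $M$ with row set $\Gamma\subset\Lambda$ satisfies
$$
\Delta_\Gamma(z)\prod_{\lambda\in\Gamma}\frac{\lambda-z}{\lambda-w}=\Delta_\Gamma(w)\det B(z). \tag{10}
$$
At each point of $\mathbb C$ some $\Delta_\Gamma$ is nonzero, so the zeros of $\det B$ are simple and lie in $\Lambda$. Taking $\Gamma=\Lambda_0$ shows that the same holds for $\Delta$. Together with (3), this gives $n_\Lambda(r)=n_\Delta(r)+O(1)$.

Let $[\alpha,\beta]\subset[-\sigma,\sigma]$ be the convex hull of the support of the function whose Fourier transform is $\Delta$. By (10), each $\Delta_\Gamma$ is $\Delta$ times a rational function bounded at infinity. By the Paley–Wiener theorem, $\Delta_\Gamma$ is also the transform of a function supported in $[\alpha,\beta]$.

For any $f_1,\dots,f_N\in L^2(E)$, the determinant $\det[(\varphi_{j,z},f_k)]_{k,j}$ is the transform of a signed sum of convolutions $\psi(f_1,\dots,f_N)$. The map $\psi:L^2(E)^N\to L^1(\mathbb R)$ is continuous, and conjugate-linear in each variable. Its value is supported in $[\alpha,\beta]$ when the $f_k$ are among the $g_\lambda$. Since the $g_\lambda$ are complete, this is true for all $f_k$.

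For $f_k=\mathbf 1_{I_k}$, the value of $\psi$ is $\mathbf 1_{[-\sigma_1,\sigma_1]}*\dots*\mathbf 1_{[-\sigma_N,\sigma_N]}$, whose support is $[-\sigma,\sigma]$. Thus $\beta-\alpha=|E|$, and Titchmarsh's theorem gives $n_\Lambda(r)/2r\to|E|/2\pi$. $\blacksquare$
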